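\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\defn}{\triangleq}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\giv}{\,|\,}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\mi}{I}
\DeclareMathOperator{\en}{H}
\DeclareMathOperator{\dv}{D}

\begin{document}

\title{On Information Storage in Short DNA Strands\\ Read through a Noisy Sequencer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A DNA storage system writes an unordered pool of $M$ strands of length $L$
and later observes a proportional number of randomly drawn reads.
When the strands are too short to carry an address, the capacity per
nucleotide is zero, and the question becomes how fast the amount of storable
information grows.
The answer is known for noiseless reads.
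Here it is found for reads corrupted by independent symmetric substitutions
and erasures, over an alphabet of size $q\in\{2,4\}$.
With $M\approx e^{\gamma L}$, it is first shown that at most
$e^{L(\kappa(\gamma)+o(1))}$ nats can be stored, for an explicit function
$\kappa$ that depends on the noise.
It is then shown that this exponent is achievable for every $\gamma>0$.
Noise lowers the exponent exactly when $\gamma$ lies strictly between the
capacity of the per-symbol channel and an explicit threshold
$\gamma_*>\ln q$.
For $\gamma>\gamma_*$, the amount of information that can be stored with
vanishing error probability is shown to be
$(\frac12+o(1))(\gamma-\gamma_*)Lq^L$.
In particular, the log-determinant penalty incurred by earlier schemes under
substitution noise cannot be avoided.
\end{abstract}

\begin{IEEEkeywords}
DNA storage, frequency-based channels, less noisy channels,
permutation channels, short-molecule regime.
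\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

We ask how much information can be kept in an \emph{unordered} pool of
\emph{short} DNA strands when the pool is read with errors.
The writer encodes a message into $M$ strands, each a word of length $L$ over
an alphabet $\mc{X}$ of size $q\in\{2,4\}$.
Since the strands have no order, the pool is described by its
\emph{composition} $f$, where $f(x)$ is the fraction of strands equal to
$x\in\mc{X}^L$.
The reader draws $N$ strands with replacement and sequences each one.
It therefore observes independent reads $Y_1,\dots,Y_N$ with common law
\begin{equation}
 (Wf)(y)\defn\sum_{x\in\mc{X}^L} f(x)\,W(y\giv x).        \label{eq:model}
\end{equation}
The sequencing channel $W$ acts independently on the $L$ positions.
Each symbol is erased with probability $\epsilon\in[0,1)$.
A symbol that is not erased passes through the kernel
\begin{equation}
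 w_\theta(y\giv x)\defn\theta\,1\{y=x\}+\frac{1-\theta}{q},
 \qquad \theta\in(0,1],
\end{equation}
so that it is substituted with probability $p\defn(1-\theta)(1-1/q)$.
We write $\eta\defn(1-\epsilon)\theta^2$ and assume that some noise is
present, i.e., $\eta<1$.

We fix $\gamma>0$, a coverage depth $\alpha>0$, and an error probability
$\delta\in(0,1)$, and we let $L\to\infty$ with
\begin{equation}
 M=\lceil e^{\gamma L}\rceil,\qquad N=\lceil\alpha M\rceil .
\end{equation}
Thus a larger $\gamma$ means shorter strands relative to the size of the
pool.
Our object of study is $B$, the logarithm of the largest number of messages
that can be stored and recovered with average error probability at most
$\delta$.

The model is the usual idealization of a DNA archive
\cite{SH21,SH22}, in which long strands are costly to synthesize.
For large $\gamma$, a read no longer identifies the strand that produced it,
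and information must be carried by the concentrations of the strands.
The model leaves out insertions, deletions, synthesis errors, and
amplification bias.
The reader is assumed to know $W$.

\emph{Notation}:
Logarithms are natural.
We use $\en(\cdot)$ for entropy, $\mi(\cdot\,;\cdot)$ for mutual information,
and $\dv(\cdot\|\cdot)$ for relative entropy.
The Hellinger distance is given by
$d_{\mathsf H}(g,g')^2\defn\sum_y(\sqrt{g(y)}-\sqrt{g'(y)})^2$.
We abbreviate $(X_1,\dots,X_m)$ to $X_1^m$, and $Y$ denotes a single read.
All asymptotic notation refers to $L\to\infty$.
Table~\ref{tab:def} collects the recurring symbols.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}\hline
 $L,\ M,\ N$ & strand length, number of strands, number of reads\\
 $f,\ Wf$ & composition of the pool, law of one read\\
 $\epsilon,\ \theta,\ \eta$ & erasure probability, copy probability,
   $(1-\epsilon)\theta^2$\\
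 $B$ & storable information, in nats\\
 $\chi_u,\ |u|$ & character indexed by $u\in\mc{X}^L$, Hamming weight of $u$\\
 $\Lambda,\ \Gamma$ & the generating functions \eqref{eq:Lambda} and
   \eqref{eq:Gamma}\\
 $\kappa,\ \gamma_*$ & the exponent \eqref{eq:kappa} and the threshold
   \eqref{eq:gstar}\\
 $F,\ T$ & separation form and trace of a base composition,
   see \eqref{eq:FT}\\
\hline
\end{tabular}
\caption{Recurring symbols.}\label{tab:def}
\end{table}

\subsection{Preliminaries}\label{sec:prelim}

We identify $\mc{X}$ with $\mathbb{F}_2$ or $\mathbb{F}_2^2$.
For $u\in\mc{X}^L$, let $\chi_u(x)\defn(-1)^{\langle u,x\rangle}$, and let
$|u|$ be the number of positions in which $u$ is non-zero.
These characters are orthonormal under the uniform law on $\mc{X}^L$.

The noise enters our results through two functions on $[0,1]$:
\begin{align}
 \Lambda(\lambda)&\defn\ln\big(\epsilon+(1-\epsilon)q^\lambda z_\lambda\big),
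 \qquad z_\lambda\defn\sum_{y\in\mc{X}}w_\theta(y\giv 0)^{1+\lambda},
                                                     \label{eq:Lambda}\\
 \Gamma(s)&\defn\ln\big(1+(q-1)\eta^s\big).          \label{eq:Gamma}
\end{align}
The first is the cumulant generating function of the per-symbol information
density under uniform input.
Hence $C\defn\Lambda'(0)$ is the capacity of the per-symbol channel.
The second satisfies $e^{L\Gamma(s)}=\sum_u\eta^{s|u|}$.
Since $qz_1=1+(q-1)\theta^2$, we have $\Lambda(1)=\Gamma(1)$.

In the converse proofs, $f$ is the random composition written by an optimal
code for a uniformly distributed message.
Fano's inequality then gives
\begin{equation}
 (1-\delta)B\leq\mi(f;Y_1^N)+\ln2 .                   \label{eq:fano}
\end{equation}

\subsection{Existing Results on Short-Strand Storage}

Most work on DNA storage concerns the regime in which $B$ is proportional to
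$ML$; see \cite{SH21,SH22} and, for the closely related noisy shuffling
channel, \cite{LR26}.
For noiseless reads, this regime is $\gamma<\ln q$.
For $\gamma>\ln q$, Shomorony and Heckel \cite{SH22} conjectured that, with
noiseless reads and vanishing error probability,
\begin{equation}
 B=\big(\tfrac12+o(1)\big)(\gamma-\ln q)\,L\,q^L .    \label{eq:noiseless}
\end{equation}
This was established in \cite{GSW25,TWG25}.
The noiseless growth exponent of $B$ is therefore $\min\{\gamma,\ln q\}$.

The noisy version of the question was taken up by Gerzon, Shomorony, and
Weinberger \cite{GSW26}.
Their achievability bound carries an additive penalty, equal to $\ln\det W$
for substitution noise, whereas their converse comes from the noiseless
channel by data processing.
Su, Wang, and Guruswami \cite{SWG26} give a scheme that nearly attains the
same penalty.
Tamir, Weinberger, and Guill\'en i F\`abregas \cite{TWG26} give concatenated
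codes for sequencing channels of positive zero-undetected-error capacity.
We know of no earlier converse in which the noise lowers the growth exponent
of $B$ or the constant in \eqref{eq:noiseless}.

\subsection{Our Contributions}\label{sec:new}

First, we determine the growth exponent at every strand length.
For every $\gamma>0$, we show that
$\lim_{L\to\infty}\frac1L\ln B=\kappa(\gamma)$, where
\begin{equation}
 \kappa(\gamma)\defn\min\left\{
 \min_{0\leq\lambda\leq1}\frac{\gamma+\Lambda(\lambda)}{1+\lambda},\quad
 \min_{0\leq s\leq1}\frac{s\gamma+\Gamma(s)}{1+s}\right\}.
                                                       \label{eq:kappa}
\end{equation}
Equivalently, a pool of $M$ strands stores $M^{\kappa(\gamma)/\gamma+o(1)}$
nats.
The exponent falls below its noiseless value exactly when
$C<\gamma<\gamma_*$, where
\begin{equation}
 \gamma_*\defn\ln q+\Big(1-\frac1q\Big)\ln\frac1\eta .  \label{eq:gstar}
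\end{equation}
For example, take $q=4$, $\epsilon=0$, and $p=0.1$.
Then $C\approx0.951$ and $\gamma_*\approx1.601$.
A pool of $M=4^L$ strands stores about $M^{0.925}$ nats, against
$M^{1+o(1)}$ without noise.

Second, for $\gamma>\gamma_*$ we find the leading constant.
With vanishing error probability,
\begin{equation}
 B=\big(\tfrac12+o(1)\big)(\gamma-\gamma_*)\,L\,q^L .  \label{eq:noisy}
\end{equation}
When $\epsilon=0$, the difference between the leading terms of
\eqref{eq:noisy} and \eqref{eq:noiseless} is exactly $\ln\det W$.
Thus the penalty found in \cite{GSW26} is necessary to first order.

\subsection{Relation to Sparse Channels and Density Estimation}

Our converse starts from an argument of Pachai Kannu and Schniter
\cite[Theorem~1]{KS11}.
They show that not knowing the support of a sparse fading channel leaves the
capacity pre-log unchanged.
Their reason is that revealing a finite-valued variable changes mutual
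information by at most the logarithm of its number of values.
In their problem the variable to be revealed is supplied by the model.
Here we must choose it, and we balance its entropy against the information
that remains in the reads.
We reveal a small noiseless sample of the pool and, for the second bound in
\eqref{eq:kappa}, its low-order moments as well.

Several other ideas come from earlier work.
Balancing a description cost against an approximation error is standard in
density estimation \cite{HO97,YB99}.
It was used for noisy permutation channels \cite{Makur20} over a fixed
alphabet in \cite{TP23}.
Approximating a mixture by a random sample is Maurey's method
\cite{Pisier81}, and $\Lambda$ is familiar from channel resolvability
\cite{Hayashi06}.
We also use the less-noisy order \cite{KM77}, through its concavity and
$\chi^2$ criteria \cite{vD97,MP18}.
For $q=2$, the comparison in Lemma~\ref{lem:less} is the known domination by
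an erasure channel \cite{PW17}.
Our codes use the expurgation and greedy packing arguments of Feinstein and
of Gilbert and Varshamov.

\section{Converse Bounds}\label{sec:converse}

This section proves that the exponent of $B$ is at most $\kappa(\gamma)$.
Both bounds in \eqref{eq:kappa} come from the following form of the argument
in \cite{KS11}, which holds for any read channel.

\begin{lemma}\label{lem:genie}
Let $U$ be finite-valued and conditionally independent of the reads given
$f$.
Then
\begin{equation}
 \mi(f;Y_1^N)\leq\mi(f;U)+N\mi(f;Y\giv U).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By the chain rule,
$\mi(f;Y_1^N)\leq\mi(f;U)+\mi(f;Y_1^N\giv U)$.
Since the reads are i.i.d.\ given $(f,U)$, the last term equals
$\en(Y_1^N\giv U)-N\en(Y\giv f,U)$.
Finally, $\en(Y_1^N\giv U)\leq N\en(Y\giv U)$.
\end{IEEEproof}

In the rest of this section, $X_0,X_1,\dots,X_m$ are i.i.d.\ with law $f$
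given $f$, and $Y$ is a read of $X_0$.
The sample $X_1^m$ is drawn independently of the actual reads, and
$\mi(f;X_1^m)\leq mL\ln q$.

\subsection{Revealing a Sample}

We first show that a certain moment of the likelihood ratio is largest for
the uniform composition.

\begin{lemma}\label{lem:renyi}
For every probability vector $f$ on $\mc{X}^L$ and every $\lambda\in[0,1]$,
\begin{equation}
 \sum_{x,y:\,f(x)W(y|x)>0} f(x)W(y\giv x)
 \left(\frac{W(y\giv x)}{(Wf)(y)}\right)^{\lambda}
 \leq e^{L\Lambda(\lambda)} .                          \label{eq:renyi}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Condition on the set of erased positions, and suppose that $\ell$ positions
remain.
The conditional value of the left side is the same sum for the channel
$A_\theta\defn w_\theta^{\otimes\ell}$, with $f$ replaced by its marginal on
those positions.
We show that this sum is at most $(q^\lambda z_\lambda)^\ell$.
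Averaging over the erased set then gives \eqref{eq:renyi}.

If $\theta=1$, the sum is $\sum_{x:f(x)>0}f(x)^{1-\lambda}$.
This is at most $q^{\ell\lambda}$ by concavity, and $z_\lambda=1$.

Now let $\theta<1$.
The matrices $A_\theta$ are symmetric and stochastic, and
$A_\theta A_{\theta'}=A_{\theta\theta'}$.
Raising the entries of $w_\theta$ to the power $1+\lambda$ does not decrease
the ratio of diagonal to off-diagonal entries.
Hence $w_\theta(y\giv x)^{1+\lambda}=z_\lambda w_{\theta'}(y\giv x)$ for some
$\theta'\in[\theta,1)$.
Put $v\defn A_{\theta'}f$ and $S\defn A_{\sqrt{\theta/\theta'}}$.
Then $v$ is a positive probability vector and $A_\theta f=S^2v$.
The sum to be bounded is $z_\lambda^\ell$ times
\begin{equation}
 \sum_y v(y)\,(S^2v)(y)^{-\lambda}
 \leq\sum_y v(y)\,\big(S[(Sv)^{-\lambda}]\big)(y)
 =\sum_y(Sv)(y)^{1-\lambda}
 \leq q^{\ell\lambda}.
\end{equation}
The three steps use the convexity of $t^{-\lambda}$, the symmetry of $S$, and
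the concavity of $t^{1-\lambda}$.
\end{IEEEproof}

\begin{lemma}\label{lem:sample}
For every integer $m\geq1$ and every $\lambda\in[0,1]$,
\begin{equation}
 \mi(f;Y_1^N)\leq mL\ln q+4LN\,m^{-\lambda}e^{L\Lambda(\lambda)} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
We apply Lemma~\ref{lem:genie} with $U=X_1^m$.
Let $\nu\defn(q+1)^{-L}$ be the uniform probability of an output word, and
define the output law
\[
 R_U(y)\defn\frac{1}{m+1}\Big(\nu+\sum_{j=1}^mW(y\giv X_j)\Big).
\]
Since $R_U$ depends only on $U$, we have
$\mi(f;Y\giv U)\leq\E\ln[(Wf)(Y)/R_U(Y)]$.

Let $\hat f$ be the empirical law of $X_0,\dots,X_m$.
By exchangeability, $X_0$ has law $\hat f$ given $(f,\hat f)$, and so $Y$ has
law $W\hat f$.
Therefore
\[
 \E\ln\frac{(W\hat f)(Y)}{(Wf)(Y)}=\E\dv(W\hat f\,\|\,Wf)\geq0 .
\]
Adding this to the previous bound gives
\begin{equation}
 \mi(f;Y\giv U)\leq\E\ln\frac{(W\hat f)(Y)}{R_U(Y)}\leq\E\ln(1+t),
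 \qquad
 t\defn\frac{W(Y\giv X_0)}{\nu+\sum_{j=1}^mW(Y\giv X_j)} .
\end{equation}
Because $\ln(1+t)\leq t$ and $t\leq5^L$,
\[
 \ln(1+t)\leq\big(1+\ln(1+t)\big)\frac{t}{1+t}
 \leq4L\left(\frac{t}{1+t}\right)^{\lambda}
 \leq4L\left(\frac{W(Y\giv X_0)}{(m+1)(W\hat f)(Y)}\right)^{\lambda}.
\]
Conditioning on $\hat f$ and applying Lemma~\ref{lem:renyi} to $\hat f$
yields $\mi(f;Y\giv U)\leq4Lm^{-\lambda}e^{L\Lambda(\lambda)}$.
\end{IEEEproof}

\subsection{Revealing Moments}

For the second bound we replace the sequencer by a more informative one,
which reports certain characters of the strand without error.
Let $G$ be a random subgroup of $\mc{X}$, chosen as follows:
\begin{itemize}
\item with probability $(1-\epsilon)\theta^3$, take $G=\mc{X}$;
\item for each non-zero $u\in\mc{X}$, with probability
      $(1-\epsilon)\theta^2(1-\theta)$, take $G=\{0,u\}$;
\item with the remaining probability, take $G=\{0\}$.
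\end{itemize}
Since $q\leq4$, the first two items have total probability at most
$3\theta^2-2\theta^3\leq1$.
Each non-zero symbol belongs to $G$ with probability $\eta$.

Let $\mc{G}\defn G_1\times\dots\times G_L$, where the $G_i$ are copies of $G$
that are independent of one another and of everything else.
Then
\begin{equation}
 \Pr\{u\in\mc{G}\}=\eta^{|u|}\quad\text{for all }u\in\mc{X}^L. \label{eq:inG}
\end{equation}
The new sequencer outputs
$\tilde Y\defn\big(\mc{G},(\chi_u(X_0))_{u\in\mc{G}}\big)$.

\begin{lemma}\label{lem:less}
If $U$ is a function of $(f,X_1^m)$, then
$\mi(f;Y\giv U)\leq\mi(f;\tilde Y\giv U)$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{lemma}\label{lem:moment}
For every integer $m\geq1$ and every $s\in[0,1]$,
\begin{equation}
 \mi(f;Y_1^N)\leq\mi(f;X_1^m)
 +\ln(M+1)\Big(\frac Nm\Big)^{s}e^{L\Gamma(s)} .       \label{eq:moment}
\end{equation}
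\end{lemma}
\begin{IEEEproof}
Each moment $\mu_u\defn\sum_xf(x)\chi_u(x)$ is an average of $M$ signs, so it
takes at most $M+1$ values.
Let $\mc{L}\defn\{u:N\eta^{|u|}\geq m\}$ and
$\mu\defn(\mu_u)_{u\in\mc{L}}$.
We apply Lemma~\ref{lem:genie} with $U=(X_1^m,\mu)$, for which
\begin{equation}
 \mi(f;U)\leq\mi(f;X_1^m)+|\mc{L}|\ln(M+1).            \label{eq:costU}
\end{equation}

Fix a value of $\mc{G}$, and put $Z_j\defn(\chi_u(X_j))_{u\in\mc{G}}$.
Then
\begin{align}
 \mi(f;Z_0\giv X_1^m,\mu)
 &\leq\en(Z_0\giv Z_1^m,\mu)-\en(Z_0\giv f)             \notag\\
 &\leq\frac1m\en(Z_1^m\giv\mu)-\en(Z_0\giv f)
 =\frac1m\mi(f;Z_1^m\giv\mu).                           \label{eq:exch}
\end{align}
The first step holds because $Z_1^m$ is a function of $X_1^m$.
The second holds because the $Z_j$ are exchangeable given $\mu$, so that
$\en(Z_0\giv Z_1^m,\mu)\leq\en(Z_j\giv Z_1^{j-1},\mu)$ for $1\leq j\leq m$.

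By Fourier inversion, the law of $Z_1^m$ given $f$ is determined by
$(\mu_u)_{u\in\mc{G}}$.
Given $\mu$, only $|\mc{G}\setminus\mc{L}|$ of these moments are unknown.
Hence $\mi(f;Z_1^m\giv\mu)\leq|\mc{G}\setminus\mc{L}|\ln(M+1)$.
Averaging \eqref{eq:exch} over $\mc{G}$, and using \eqref{eq:inG} and
Lemma~\ref{lem:less}, we obtain
\begin{equation}
 \mi(f;Y\giv U)\leq\frac{\ln(M+1)}{m}\sum_{u\notin\mc{L}}\eta^{|u|}.
                                                        \label{eq:rest}
\end{equation}
Combining \eqref{eq:costU} and \eqref{eq:rest} gives
\[
 \mi(f;Y_1^N)\leq\mi(f;X_1^m)
 +\ln(M+1)\sum_u\min\{1,N\eta^{|u|}/m\}.
\]
The claim follows from $\min\{1,t\}\leq t^s$.
\end{IEEEproof}

\begin{theorem}\label{thm:converse}
For every $\gamma>0$, the storable information obeys
$\limsup_{L\to\infty}\frac1L\ln B\leq\kappa(\gamma)$.
\end{theorem}
\begin{IEEEproof}
Take $m=\lceil e^{La}\rceil$.
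If $a=\frac{\gamma+\Lambda(\lambda)}{1+\lambda}$, both terms in
Lemma~\ref{lem:sample} are at most $e^{L(a+o(1))}$.
If $a=\frac{s\gamma+\Gamma(s)}{1+s}$, the same is true of both terms in
Lemma~\ref{lem:moment}.
The theorem follows from \eqref{eq:fano}.
\end{IEEEproof}

\section{Perturbation Coding}\label{sec:coding}

We now show that the bound of Theorem~\ref{thm:converse} is tight.
Our codewords are bounded perturbations of a fixed base composition.
The base is sparse for longer strands and dense for the shortest ones, and in
between it is a product of the two.

\subsection{Code Definition}

Fix a probability vector $f_0$ on $\mc{X}^L$.
Let $X$ have law $f_0$, and let $Y$ be a read of $X$.
For a real function $h$ on the support of $f_0$, define
\begin{equation}
 F(h)\defn\E\big[(\E[h(X)\giv Y])^2\big]
 =\sum_y\frac{\big(W(f_0h)\big)(y)^2}{(Wf_0)(y)},
 \qquad
 T\defn\sum_{x,y}\frac{f_0(x)W(y\giv x)^2}{(Wf_0)(y)},  \label{eq:FT}
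\end{equation}
where $y$ ranges over the support of $Wf_0$.
Writing $\E h$ for $\E h(X)$, we note that $F(h-\E h)=F(h)-(\E h)^2$.

A message is assigned a function $h$ with $\E h=0$ and $|h|\leq\frac12$.
The writer stores a pool whose composition approximates $f_0(1+h)$, and the
reader uses maximum likelihood decoding.

\begin{lemma}\label{lem:code}
Let $\mc{H}$ be a finite set of functions with $\E h=0$ and
$|h|\leq\frac12$.
Suppose that $F(h-h')\geq\Delta$ for all distinct $h,h'\in\mc{H}$, and that
$\Delta\geq288\,T/M$.
Then there is a code with $|\mc{H}|$ messages whose error probability is at
most $|\mc{H}|e^{-N\Delta/48}$.
\end{lemma}
\begin{IEEEproof}
Put $f_h\defn f_0(1+h)$, so that $\frac12Wf_0\leq Wf_h\leq\frac32Wf_0$.
For distinct $h,h'\in\mc{H}$,
\begin{equation}
 d_{\mathsf H}(Wf_h,Wf_{h'})^2
 =\sum_y\frac{(Wf_h-Wf_{h'})(y)^2}
   {\big(\sqrt{(Wf_h)(y)}+\sqrt{(Wf_{h'})(y)}\big)^2}
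 \geq\frac{F(h-h')}{6}\geq\frac\Delta6 .
\end{equation}
Let $\tilde f_h$ be the empirical law of $M$ independent draws from $f_h$.
This is the composition of a valid pool, and
\begin{equation}
 \E\,d_{\mathsf H}(W\tilde f_h,Wf_h)^2
 \leq\sum_y\frac{\operatorname{Var}\big((W\tilde f_h)(y)\big)}{(Wf_h)(y)}
 \leq\frac1M\sum_{x,y}\frac{f_h(x)W(y\giv x)^2}{(Wf_h)(y)}
 \leq\frac{3T}{M}\leq\frac{\Delta}{96}.
\end{equation}
For each $h$, choose a realization of $\tilde f_h$ that meets this bound.
By the triangle inequality, the resulting read laws are separated by
\[
 d_{\mathsf H}\geq\sqrt{\Delta/6}-2\sqrt{\Delta/96}=\sqrt{\Delta/24}.
\]
The Bhattacharyya bound on each pairwise error probability is
$(1-d_{\mathsf H}^2/2)^N\leq e^{-N\Delta/48}$.
A union bound completes the proof.
\end{IEEEproof}

To construct $\mc{H}$, we need a large space of functions on which $F$ is not
too small.
An \emph{$(n,\tau)$-design} consists of a base $f_0$ and real functions
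$\phi_1,\dots,\phi_n$ such that
\begin{enumerate}
\item the $\phi_i$ are orthonormal under $f_0$;
\item $\sum_i\phi_i(x)^2\leq n$ on the support of $f_0$; and
\item $F(h)\geq\tau\E h^2$ for every $h$ in their span.
\end{enumerate}
We call a pair $(a,b)$ with $a>0$ \emph{attainable} if, for all large $L$,
there are $(n,\tau)$-designs with
\begin{equation}
 n=e^{L(a+o(1))},\qquad \tau\geq e^{-L(b+o(1))},\qquad T\leq e^{L(a+o(1))}.
\end{equation}

\begin{lemma}\label{lem:design}
If $(a,b)$ is attainable and $a+b<\gamma$, then
$\liminf_{L\to\infty}\frac1L\ln B\geq a$.
\end{lemma}
\begin{IEEEproof}
Choose orthonormal zero-mean functions $\psi_1,\dots,\psi_{n-1}$ in the span
of the $\phi_i$.
They extend to an orthonormal basis of that span, so
$\sum_i\psi_i(x)^2\leq\sum_i\phi_i(x)^2\leq n$.
For $\xi\in\{\pm1\}^{n-1}$, define
\[
 h_\xi\defn c\sum_i\xi_i\psi_i,\qquad c^2\defn\frac{1}{8n\ln(4q^L)} .
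\]
If $\xi$ is uniform, Hoeffding's inequality gives
$\Pr\{|h_\xi(x)|>\frac12\}\leq\frac12q^{-L}$ for each $x$.
Hence at least half of the sign vectors satisfy $|h_\xi|\leq\frac12$
everywhere.

By the same inequality, a Hamming ball of radius $(n-1)/4$ contains at most a
fraction $e^{-(n-1)/8}$ of all sign vectors.
Greedy selection therefore yields at least $\frac12e^{(n-1)/8}$ vectors with
$|h_\xi|\leq\frac12$ and pairwise Hamming distance at least $(n-1)/4$.
For any two of them,
\[
 F(h_\xi-h_{\xi'})\geq\tau c^2(n-1)\geq\Delta\defn\frac{\tau}{16\ln(4q^L)} .
\]
Since $\gamma-b>a$, both $M\Delta/T$ and $N\Delta/n$ tend to infinity.
Lemma~\ref{lem:code} thus applies, and the error probability is at most
$2^ne^{-N\Delta/48}\to0$.
Hence $B\geq(n-1)/8-\ln2$ for all large $L$.
\end{IEEEproof}

\subsection{Sparse and Dense Designs}

The sparse design uses a small set of strands.
Most reads may be too noisy to be traced to their source, but the rare reads
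with unusually little noise can be traced.

\begin{lemma}\label{lem:sparse}
The pair $(a,0)$ is attainable for $0<a\leq C$.
For $0\leq\lambda\leq1$, so is the pair
\begin{equation}
 (a,b)=\big(\Lambda'(\lambda),\ \lambda\Lambda'(\lambda)-\Lambda(\lambda)\big).
                                                       \label{eq:sparse}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\bar g$ be the read law under the uniform composition, and put
\[
 \mc{A}(x)\defn\{y:\bar g(y)>0,\ W(y\giv x)\geq e^{La}\bar g(y)\},
 \qquad P\defn W(\mc{A}(x)\giv x).
\]
By symmetry, $P$ does not depend on $x$.
It is the probability that a sum of $L$ i.i.d.\ finite-valued variables with
cumulant generating function $\Lambda$ is at least $La$.
These variables are not constant, because $\eta<1$.
Cram\'er's theorem \cite[Section~2.2]{DZ98} therefore gives
$P=e^{-L(b+o(1))}$ in both cases of the lemma.

Let $n\defn\lfloor e^{La}/48\rfloor$.
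Draw $2n$ independent uniform strands $x_j$, and write
$\mc{A}_j\defn\mc{A}(x_j)$.
For $l\neq j$, we have
\[
 \E W(\mc{A}_j\giv x_l)=\E\,\bar g(\mc{A}_j)\leq e^{-La}P .
\]
Markov's inequality gives $\Pr\{y\in\mc{A}_l\}\leq e^{-La}$ for each $y$, so
also $\E W(\mc{A}_j\cap\mc{A}_l\giv x_j)\leq e^{-La}P$.
Consequently,
\[
 r_j\defn\sum_{l\neq j}\Big[W(\mc{A}_j\giv x_l)+W(\mc{A}_l\giv x_j)
 +W(\mc{A}_j\cap\mc{A}_l\giv x_j)\Big]
\]
has mean at most $6ne^{-La}P\leq P/8$.
In some realization, then, at least $n$ indices have $r_j\leq P/4$.
Keep $n$ of them and discard the rest.
The retained strands are distinct, since a repeated strand has $r_j\geq P$.

Among the retained indices, define the disjoint sets
$\mc{D}_j\defn\mc{A}_j\setminus\bigcup_{l\neq j}\mc{A}_l$ and the matrix
$Q_{jl}\defn W(\mc{D}_j\giv x_l)$.
The diagonal entries of $Q$ lie in $[3P/4,P]$.
Its off-diagonal part has all row and column sums at most $P/4$, and hence
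operator norm at most $P/4$.
Thus $\|Qh\|\geq(P/2)\|h\|$ for all $h\in\mathbb{R}^n$, and each row sum of
$Q$ is at most $5P/4$.

Let $f_0$ be uniform on the retained strands.
Applying the Cauchy--Schwarz inequality to \eqref{eq:FT} on each $\mc{D}_j$
gives
\[
 F(h)\geq\frac1n\sum_j\frac{(Qh)_j^2}{\sum_lQ_{jl}}
 \geq\frac P5\,\E h^2 .
\]
The functions $\phi_j\defn\sqrt n\,1\{x=x_j\}$ therefore form an
$(n,P/5)$-design.
Finally, $T\leq n$ because $f_0(x)W(y\giv x)\leq(Wf_0)(y)$.
\end{IEEEproof}

The dense design uses every strand and places the information in the
characters of one weight.

\begin{lemma}\label{lem:dense}
For $0\leq s\leq1$, the following pair is attainable:
\begin{equation}
 (a,b)=\big(\Gamma(s)-s\Gamma'(s),\ -\Gamma'(s)\big).   \label{eq:dense}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $f_0$ be uniform.
At one position, the conditional mean of a non-trivial character of the input
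is zero after an erasure.
Otherwise it is $\theta$ times the same character of the output.
Since the positions are independent,
\begin{equation}
 F\Big(\sum_uc_u\chi_u\Big)=\sum_u\eta^{|u|}c_u^2,
 \qquad T=e^{L\Lambda(1)}=e^{L\Gamma(1)} .              \label{eq:spectrum}
\end{equation}
Hence the characters of weight $k$ form an $(n,\tau)$-design with
$n=\binom Lk(q-1)^k$ and $\tau=\eta^k$.
Take $k=\lfloor tL\rfloor$, where $t\defn(q-1)\eta^s/(1+(q-1)\eta^s)$.
Then $\Gamma'(s)=t\ln\eta$ and
\[
 -t\ln\frac{t}{q-1}-(1-t)\ln(1-t)=\Gamma(s)-s\Gamma'(s),
\]
so $n$ and $\tau$ have the required exponents.
Because $\Gamma$ is decreasing, $a\geq\Gamma(s)\geq\Gamma(1)$, which gives the
bound on $T$.
\end{IEEEproof}

\subsection{The Storage Exponent}

\begin{theorem}\label{thm:exponent}
For $q\in\{2,4\}$ and every $\gamma>0$, $\alpha>0$, and $\delta\in(0,1)$, the
storable information obeys
\[
 \lim_{L\to\infty}\frac1L\ln B=\kappa(\gamma).
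\]
\end{theorem}
\begin{IEEEproof}
We first show that convex combinations of attainable pairs are attainable.
Split the positions into two groups, use one design on each group, and take
the product base together with all products of the two families of functions.
Conditions 1) and 2) are preserved, and $n$ and $T$ multiply.
The operator $h\mapsto\E[h(X)\giv Y]$ is a tensor product.
Its smallest singular value on the product of the two spans is therefore the
product of the two smallest singular values, so $\tau$ multiplies as well.

Now follow the points $(a+b,a)$ along the path formed by
\begin{enumerate}
\item the pairs $(a,0)$, with $a$ increasing from $0$ to $C$;
\item the pairs \eqref{eq:sparse}, with $\lambda$ increasing from $0$ to $1$;
\item the convex combinations of \eqref{eq:sparse} at $\lambda=1$ and
      \eqref{eq:dense} at $s=1$; and
\item the pairs \eqref{eq:dense}, with $s$ decreasing from $1$ to $0$.
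\end{enumerate}
This path is continuous.
It starts at the origin and ends at $(\gamma_*,\ln q)$, and all of its pairs
with $a>0$ are attainable.

Put $\gamma'\defn a+b$.
On the first piece, $a=\gamma'$, which is the first expression in
\eqref{eq:kappa} at $\lambda=0$.
On the second piece, $(1+\lambda)a=\gamma'+\Lambda(\lambda)$.
On the fourth piece, $(1+s)a=s\gamma'+\Gamma(s)$.
Because $\Lambda(1)=\Gamma(1)$, both ends of the third piece satisfy
$2a=\gamma'+\Lambda(1)$, and hence so does the whole piece.
It follows that $a\geq\kappa(\gamma')$ all along the path.

By continuity, every $\gamma'\in(0,\gamma_*]$ occurs on the path.
For $\gamma'>\gamma_*$, the end point has $a+b\leq\gamma'$ and
$a=\ln q\geq\kappa(\gamma')$.
Lemma~\ref{lem:design} therefore gives
$\liminf\frac1L\ln B\geq\kappa(\gamma')$ for every $\gamma'\in(0,\gamma)$.
Since $\kappa$ is $1$-Lipschitz, we may let $\gamma'\uparrow\gamma$.
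Theorem~\ref{thm:converse} supplies the reverse inequality.
\end{IEEEproof}

The two bounds together show that the path above is the graph of $\kappa$ on
$(0,\gamma_*]$.
They also locate the strand lengths at which noise matters.

\begin{corollary}\label{cor:range}
The exponent $\kappa(\gamma)$ equals $\gamma$ for $\gamma\leq C$ and equals
$\ln q$ for $\gamma\geq\gamma_*$.
For $C<\gamma<\gamma_*$, it is strictly smaller than $\min\{\gamma,\ln q\}$.
\end{corollary}
\begin{IEEEproof}
Taking $\lambda=0$ or $s=0$ in \eqref{eq:kappa} gives
$\kappa(\gamma)\leq\min\{\gamma,\ln q\}$.
The first piece of the path and its end point give equality in the two stated
ranges.
The two expressions in \eqref{eq:kappa} have derivatives $C-\gamma$ at
$\lambda=0$ and $\gamma-\gamma_*$ at $s=0$.
Both derivatives are negative when $C<\gamma<\gamma_*$.
\end{IEEEproof}

\section{The Leading Constant for the Shortest Strands}\label{sec:constant}

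When $\gamma>\gamma_*$, the exponent no longer reflects the noise, but the
leading constant does.
Throughout this section we write $K\defn q^L$.
The converse needs a sharper bound on the information in the revealed sample.
This is the familiar noiseless bound (cf.\ \cite{GSW25}), and we include a
short proof.

\begin{lemma}\label{lem:noiseless}
For $m\geq K$, we have $\mi(f;X_1^m)\leq\frac K2\ln\frac mK+7K$.
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:genie} to $m$ noiseless reads, with $U=(J_x)_x$ and
$J_x\defn\lceil\sqrt{mf(x)}\,\rceil$.
By the Cauchy--Schwarz inequality, $\sum_xJ_x\leq K+\sqrt{mK}\leq2\sqrt{mK}$.
Thus $U$ takes at most
$\binom{K+\lfloor2\sqrt{mK}\rfloor}{K}\leq(3e\sqrt{m/K})^K$ values.

Put $r_x\defn J_x^2/m\geq f(x)$ and $R_U(x)\defn r_x/\sum_{x'}r_{x'}$.
Using $\ln t\leq t-1$ twice, and summing over those $x$ with $r_x>0$, we get
\[
 \dv(f\|R_U)
 \leq\sum_x\Big(f(x)\ln\frac{f(x)}{r_x}-f(x)+r_x\Big)
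 \leq\sum_x\frac{(r_x-f(x))^2}{r_x}
 \leq4\sum_x\big(\sqrt{r_x}-\sqrt{f(x)}\big)^2\leq\frac{4K}{m}.
\]
Hence $\mi(f;X_0\giv U)\leq4K/m$.
The lemma follows because $4+\ln(3e)<7$.
\end{IEEEproof}

\begin{theorem}\label{thm:constant}
For $q\in\{2,4\}$ and every $\gamma>\gamma_*$, $\alpha>0$, and
$\delta\in(0,1)$,
\[
 \frac{\gamma-\gamma_*}{2}
 \leq\liminf_{L\to\infty}\frac{B}{Lq^L}
 \leq\limsup_{L\to\infty}\frac{B}{Lq^L}
 \leq\frac{\gamma-\gamma_*}{2(1-\delta)} .
\]
The lower bound is attained by codes whose error probability tends to zero.
\end{theorem}
\begin{IEEEproof}
Put $\omega\defn(1-1/q)\ln(1/\eta)=-\Gamma'(0)$, so that
$\gamma_*=\ln q+\omega$.

For the upper bound, fix $\zeta>0$ and take
$m=\lceil e^{L(\gamma-\omega+\zeta)}\rceil\geq K$.
The last term of \eqref{eq:moment} has exponent $s(\omega-\zeta)+\Gamma(s)$.
At $s=0$, this function has value $\ln q$ and derivative $-\zeta$.
For a small fixed $s>0$, the term is therefore $o(K)$.
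Lemmas~\ref{lem:moment} and~\ref{lem:noiseless} then give
\[
 \mi(f;Y_1^N)\leq\tfrac12(\gamma-\gamma_*+\zeta)LK+O(K).
\]
Apply \eqref{eq:fano}, and let $\zeta\downarrow0$.

For the lower bound, let $f_0$ be uniform and put $\Delta\defn KL^2/N$.
By \eqref{eq:spectrum}, the set $\{h\in\mathbb{R}^K:F(h)\leq2\Delta\}$ is an
ellipsoid with semi-axes $(2\Delta K\eta^{-|u|})^{1/2}$.
The unit ball of $\mathbb{R}^K$ has volume at most $(2\pi e/K)^{K/2}$, and
$\sum_u|u|=(1-1/q)LK$.
The ellipsoid therefore has volume at most
$(4\pi e\Delta e^{\omega L})^{K/2}$.

Choose a maximal subset of the cube $[-\frac14,\frac14]^K$ whose distinct
members satisfy $F(h-h')>2\Delta$.
The translates of the ellipsoid centered at these points cover the cube.
Hence the subset has at least $(16\pi e\Delta e^{\omega L})^{-K/2}$ members.
Keep those whose means $\E h$ lie in the most populated of at most
$1+\Delta^{-1/2}$ intervals of length $\sqrt\Delta$ covering
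$[-\frac14,\frac14]$.
Then replace each $h$ by $h-\E h$.
The resulting set $\mc{H}$ has $\E h=0$ and $|h|\leq\frac12$, and its distinct
members satisfy $F(h-h')\geq2\Delta-\Delta=\Delta$.
Moreover,
\[
 \ln|\mc{H}|\geq\tfrac12(\gamma-\gamma_*)LK-O(K\ln L).
\]
Discard members, if necessary, so that also $\ln|\mc{H}|\leq\gamma LK$.

By \eqref{eq:spectrum}, $T\leq K$, and so $\Delta\geq288\,T/M$ for large $L$.
Lemma~\ref{lem:code} now gives a code with error probability at most
$\exp(\gamma LK-L^2K/48)$, which tends to zero.
\end{IEEEproof}

Letting $\delta\downarrow0$ gives \eqref{eq:noisy}.
For pure substitution noise, $W$ is a $K\times K$ matrix with eigenvalues
$\theta^{|u|}$, so $\ln\det W=-\frac12\omega LK$.
The result can then be written as
\[
 B=\frac K2\ln\frac MK+\ln\det W+o(LK).
\]

\section{Conclusion}

We studied DNA storage with $M\approx e^{\gamma L}$ strands of length $L$,
read at fixed coverage depth through symmetric substitutions and erasures.
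We showed that the storable information grows with the exponent
$\kappa(\gamma)$ of \eqref{eq:kappa}, for every strand length.
The converse reveals a small sample of the pool and some of its moments.
The matching codes perturb a sparse base, a dense base, or a product of the
two.
For $\gamma>\gamma_*$, we also found the leading constant, which shows that
the log-determinant penalty is a property of the channel.

Our proofs use the symmetry of the noise, and Lemma~\ref{lem:less} uses
$q\leq4$.
We have not resolved the cases of
i) asymmetric substitutions or larger alphabets, or
ii) insertions and deletions.
It also remains to find
iii) the subexponential factor in $B$ for $C<\gamma\leq\gamma_*$, and
iv) efficiently decodable codes that attain $\kappa(\gamma)$.

\appendix[Proof of Lemma~\ref{lem:less}]

\begin{IEEEproof}
We first compare the channels at a single position.
Let $w$ be the per-symbol sequencing channel, and let $\tilde w$ be the
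channel that outputs $G$ and the values of the characters indexed by $G$.
For a channel $v$ on $\mc{X}$, a strictly positive input law $P$, and a vector
$d$ with $\sum_xd(x)=0$, define
\[
 J_v(P,d)\defn\sum_y\frac{(vd)(y)^2}{(vP)(y)}
 =-\frac{\mathrm{d}^2}{\mathrm{d}t^2}\en\big(v(P+td)\big)\Big|_{t=0},
\]
where the sum is over outputs of positive probability.

By the convexity of $1/t$,
\begin{align}
 J_w(P,d)
 &=(1-\epsilon)\theta^2\sum_x\frac{d(x)^2}{\theta P(x)+(1-\theta)/q} \notag\\
 &\leq(1-\epsilon)\theta^3\sum_x\frac{d(x)^2}{P(x)}
   +(1-\epsilon)\theta^2(1-\theta)\,q\sum_xd(x)^2 .     \label{eq:Jw}
\end{align}
For $u\neq0$, let $\mc{S}_u\defn\{x:\chi_u(x)=1\}$ and
$\hat d(u)\defn\sum_xd(x)\chi_u(x)=2\sum_{x\in\mc{S}_u}d(x)$.
The channel that outputs only $\chi_u(x)$ has
\[
 J=\frac{\hat d(u)^2}{4}
 \left(\frac{1}{P(\mc{S}_u)}+\frac{1}{1-P(\mc{S}_u)}\right)
 \geq\hat d(u)^2 .
\]
By Parseval's identity, $\sum_{u\neq0}\hat d(u)^2=q\sum_xd(x)^2$.
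Now $J_{\tilde w}$ is the average of $J$ over the choices in the definition
of $G$.
It is therefore at least the right side of \eqref{eq:Jw}.

We conclude that $\Phi(P)\defn\en(\tilde wP)-\en(wP)$ is concave on the
interior of the simplex, and by continuity on the whole simplex.
Suppose that $V$ and $X$ are jointly distributed, and that $X$ is sent through
$w$ and $\tilde w$ with independent noise, giving $O$ and $\tilde O$.
Then Jensen's inequality gives
\begin{equation}
 \mi(V;\tilde O)-\mi(V;O)=\Phi(P_X)-\E\Phi(P_{X|V})\geq0 . \label{eq:single}
\end{equation}

Finally, replace $w$ by $\tilde w$ in the read of $X_0$, one position at a
time.
At position $i$, let $O_i$ and $\tilde O_i$ be the two possible outputs, and
let $O_{-i}$ collect the current outputs at all other positions.
The noise at position $i$ is independent of $(f,U,X_0,O_{-i})$.
Hence \eqref{eq:single} applies conditionally on $(U,O_{-i})$, with $V=f$, and
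gives
\[
 \mi(f;O_i\giv U,O_{-i})\leq\mi(f;\tilde O_i\giv U,O_{-i}).
\]
Adding $\mi(f;O_{-i}\giv U)$ to both sides shows that the replacement does not
decrease the conditional mutual information.
After $L$ replacements, $Y$ has become $\tilde Y$.
\end{IEEEproof}

\end{document}
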